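\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand\NN{{\mathbb N}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\RR{{\mathbb R}}
\newcommand\TT{{\mathbb T}}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title{Subtori with few intersections in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Balla, Filakovsk\'y, Kielak, Kr\'al' and Schlomberg [arXiv:2412.18002] determined
how many non-homotopic simple closed curves on the torus can pairwise intersect at most $k$ times.
The answer is $k$ plus an eventually periodic term, and
it equals the maximum number of non-parallel columns of a $k$-modular matrix with two rows.
We show that, for every number $r$ of rows, this maximum is $(r-1)k$ plus an eventually periodic term,
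which is $\binom r2+O(r)$ when $k$ is large.
For $r=3$, we find this term exactly.

We also prove that the maximum number of distinct columns is $2rk+r^2-r+1$ whenever $k\ge(2r)^{2r}$,
which is the value conjectured by Lee, Paat, Stallknecht and Xu, and that
the maximum number of columns of a generic matrix has order $k^{1/(r-1)}$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

We study families of subtori of codimension one in the torus $\TT^r=\RR^r/\ZZ^r$
such that any $r$ of them that meet transversally have at most $k$ common points.
For $r=2$, these are families of curves with few pairwise intersections, and their maximum size is known exactly.
For every $r\ge3$, even the leading term as $k\to\infty$ has been open.
In this paper, we find the leading term for every $r$, show that the remainder is eventually periodic, and
compute the remainder for $r=3$.

A vector of $\ZZ^r$ is \emph{primitive} if its coordinates have no common divisor greater than one.
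A primitive vector $a$ defines the subtorus $\{x:\langle a,x\rangle\in\ZZ\}$, and
the subtori defined by linearly independent $a_1,\ldots,a_r$ have exactly $|\det(a_1,\ldots,a_r)|$ common points.
Let $N(\TT^r,k)$ be the maximum size of a family of such subtori
whose normal vectors span $\RR^r$ and in which any $r$ members with independent normal vectors have at most $k$ common points.

The number $N(\TT^2,k)$ was first bounded by Juvan, Malni\v c and Mohar~\cite{JMM}.
An argument of Agol~\cite{Agol} gives $N(\TT^2,k)=(1+o(1))k$, and
Aougab and Gaster~\cite{AG} reduced the error term to $O(\sqrt k\log k)$.
Balla, Filakovsk\'y, Kielak, Kr\'al' and Schlomberg~\cite{BFKKS} determined $N(\TT^2,k)$ for all $k$:
apart from $59$ exceptional values of $k$, it is $k+2$, $k+3$ or $k+4$ according to $k\bmod 6$.
The formula for large $k$ was found independently by Kriepke and Schymura~\cite{KS}.
Our main result extends this behavior to every dimension.

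\begin{theorem}
\label{thm:main}
There is an absolute constant $C$ with the following property.
For every $r\ge2$, there is a periodic function $c_r:\NN\to\NN$ with $\binom r2+1\le c_r\le\binom r2+Cr$ such that
\[N(\TT^r,k)=(r-1)k+c_r(k)\]
for every sufficiently large $k$.
\end{theorem}

In dimension three, the period is again six.

\begin{theorem}
\label{thm:three}
For every sufficiently large $k$, it holds that
\[
N(\TT^3,k)=\begin{cases}
2k+7&\text{ if }k\bmod6\in\{0,3\},\\
2k+6&\text{ if }k\bmod6\in\{1,2,5\},\text{ and}\\
2k+5&\text{ if }k\bmod6=4.
\end{cases}
\]
\end{theorem}

\subsection{Column number problem}

An integer matrix with $r$ rows and rank $r$ is \emph{$k$-modular} if all its $r\times r$ minors have absolute value at most $k$.
Three versions of the problem of bounding the number of columns of such a matrix are studied in integer programming and matroid theory.
We write $h(k,r)$ for the maximum if the columns are distinct,
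$s(k,r)$ if they are non-zero and pairwise non-parallel, and
$g(k,r)$ if the matrix is \emph{generic}, i.e., any $r$ columns are linearly independent.
Dividing each column by the greatest common divisor of its entries shows that $s(k,r)=N(\TT^r,k)$.
Note that $s(k,2)=g(k,2)$.

Heller~\cite{Heller} proved that $h(1,r)=r^2+r+1$.
Lee, Paat, Stallknecht and Xu~\cite{LPSX} showed that
the differences of the points $0,e_1,2e_1,\ldots,ke_1,e_2,\ldots,e_r$ form a $k$-modular matrix, which gives
\begin{equation}
h(k,r)\ge2rk+r^2-r+1\qquad\text{and}\qquad s(k,r)\ge(r-1)k+\binom r2+1.
\label{eq:lower}
\end{equation}
They proved that the first bound is tight if $k\le2$ or $r\le2$, and conjectured that it is always tight.
Averkov and Schymura~\cite{AS} found counterexamples for $k\in\{4,8,16\}$, and they proved that $h(k,r)=O(r^4k)$.
This was recently improved to $O(r^2k)$ by Kroeker and Lund~\cite{KL} and
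by Pribytkova, Gribanov, Taletskii and Moiseev~\cite{PGTM};
the latter show that $h(k,r)\le r(r+1)k+1$ when $r$ is sufficiently large.
In the regime where $k$ is fixed, $s(k,r)$ is known for $k\le3$ and large $r$~\cite{LPSX,OW,PWX}, and
Paat, Stallknecht, Walsh and Xu~\cite{PSWX} proved that
\begin{equation}
s(k,r)\le\binom{r+1}2+80k^7r\qquad\text{for every $k$ and all $r\ge r_0(k)$.}
\label{eq:PSWX}
\end{equation}

We show that the conjecture of Lee et al.\ holds in every rank once $k$ is large.
By the examples in~\cite{AS}, some lower bound on $k$ is necessary.

\begin{theorem}
\label{thm:h}
It holds that $h(k,r)\le r(r+1)k+1$ for all $k,r\in\NN$. If $k\ge(2r)^{2r}$, then
\[h(k,r)=2rk+r^2-r+1.\]
\end{theorem}

Kriepke and Schymura~\cite{KS} asked whether $s(k,r)$ and $h(k,r)$ are eventually quasi-polynomial for fixed $r\ge3$.
With $k$ taken as an upper bound on the minors, as we do throughout,
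Theorems~\ref{thm:main} and~\ref{thm:h} give a positive answer.

For generic matrices with a fixed number $r\ge3$ of rows,
Kriepke, Kyureghyan and Schymura~\cite{KKS} proved that $\Omega(k^{1/(r-1)})\le g(k,r)\le130r^3k^{2/r}$.
A short separate argument shows that their lower bound has the correct order.

\begin{theorem}
\label{thm:g}
It holds that $g(k,r)\le10r^2k^{1/(r-1)}$ for all $r\ge2$ and $k\in\NN$.
\end{theorem}

\subsection{Overview of the proof}

We follow the outline of~\cite{BFKKS,KS}: we slice the set of columns by parallel lines,
bound the total length of the slices by a linear program, and show that an extremal set meets only boundedly many lines.
In the plane, the linear program is bounded using an identity for pairs of coprime integers
(see~\cite{BFKKS}, where it is traced to~\cite{AG}), which can be read as saying that the Farey arcs partition a circle.

The main new step is in Section~\ref{sec:volume}.
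We replace the Farey arcs with the cells of an arrangement of subtori of $\TT^{r-1}$.
The bound on the determinants forces every cell to contain a point far from all its facets, and
adding up the volumes of the cells bounds the total length by $(r-1)k$.
If the slices are indexed by the edges of a graph,
this inequality is closely related to the theorem of Bondy and Fan~\cite{BF} on heavy cycles in weighted graphs.

In Section~\ref{sec:base}, we show that a set that is long in two or more directions has fewer than $(r-1)k$ elements.
This leaves finitely many linear programs for each $r$.
In Section~\ref{sec:tight}, we analyze the case of equality in the volume bound, and
in Section~\ref{sec:three}, we solve the resulting integer programs for $r=3$.
The four theorems are deduced in Section~\ref{sec:main}.
No computer search is involved.

\section{Preliminaries}
\label{sec:prelim}

We refer to~\cite{Gruber} for the standard facts on convex bodies and lattices used below.
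For a bounded set $X\subseteq\RR^r$, let $\Delta(X)$ be the supremum of $|\det(x_1,\ldots,x_r)|$ over $x_1,\ldots,x_r\in X$.
A \emph{body} is a compact convex set $K$ with $K=-K$; its interior may be empty.
The body \emph{generated} by a compact set $X$ is the convex hull of $X\cup-X$.
By multilinearity, passing from $X$ to this body does not change $\Delta$.

Extending the terminology of~\cite{BFKKS}, we call a set $Q\subseteq\ZZ^r$ \emph{$k$-nice} if
it spans $\RR^r$, consists of primitive vectors, contains no two opposite vectors, and satisfies $\Delta(Q)\le k$.
So, $N(\TT^r,k)$ is the maximum size of a $k$-nice set.
Two sets are \emph{equivalent} if one is the image of the other under an integer matrix with determinant $\pm1$.

\begin{proposition}
\label{prop:pigeon}
If a body $K\subseteq\RR^r$ contains more than $q^r$ integer points, where $q\in\NN$,
then $\frac q2v\in K$ for some non-zero $v\in\ZZ^r$.
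\end{proposition}

\begin{proof}
Two of the points are congruent modulo $q$, and half of their difference lies in $K$.
\end{proof}

Let $d=r-1\ge1$, and write the points of $\RR^r$ as $(b,t)\in\RR^d\times\RR$.
The \emph{base} $B(K)$ of a body $K$ is the set of non-zero $b\in\ZZ^d$ such that $(b,t)\in K$ for some $t$.
The body is \emph{spanning} if its base spans $\RR^d$.
For $b\in B(K)$, we set
\[T(b)=\max\{t:(b,t)\in K\},\qquad \ell(b)=T(b)+T(-b)\qquad\text{and}\qquad w(b)=\ell(b)/2.\]
So, $\ell(b)$ is the length of the slice of $K$ above $b$.
Let $\gcd(b)$ be the greatest common divisor of the coordinates of $b$, and
let $\rho(b)=\phi(\gcd(b))/\gcd(b)$, where $\phi$ is Euler's function.
This is the density of the primitive vectors among the vectors $(b,t)$, $t\in\ZZ$. Finally, set
\[\mu(K)=\sum_{b\in B(K)}\rho(b)T(b)=\sum_{b\in B(K)}\rho(b)w(b).\]
A \emph{positive circuit} is a minimal linearly dependent set $b_0,\ldots,b_m$ of integer vectors that
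satisfies $\sum\lambda_ib_i=0$ with all $\lambda_i$ positive.
We always scale the \emph{coefficients} $\lambda_i$ to be integers with no common divisor.

\begin{proposition}
\label{prop:circuit}
Let $K\subseteq\RR^{d+1}$ be a spanning body.
\begin{enumerate}
\item[(a)] If $b_0,\ldots,b_d\in B(K)$ (repetitions are allowed) and
$\lambda_i$ is the absolute value of the determinant of the vectors other than $b_i$,
then $\sum\lambda_iw(b_i)\le\Delta(K)$.
\item[(b)] If $b_0,\ldots,b_m\in B(K)$ is a positive circuit with coefficients $\lambda_i$,
then $\sum\lambda_iT(b_i)\le\Delta(K)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The determinant of the vectors $(b_i,t_i)$ is a linear function of $t_0,\ldots,t_d$, whose coefficients are the cofactors.
In (a), its values for $(b_i,t_i)\in K$ fill an interval of length $\sum\lambda_i\ell(b_i)$ inside $[-\Delta(K),\Delta(K)]$.
In (b), choose $b_{m+1},\ldots,b_d\in B(K)$ so that $b_0,\ldots,b_d$ span $\RR^d$.
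The cofactors form a non-zero integer relation among these vectors, and so
they form a non-zero integer multiple of $(\lambda_0,\ldots,\lambda_m,0,\ldots,0)$. Now take $t_i=T(b_i)$.
\end{proof}

\section{The volume bound}
\label{sec:volume}

Let $B\subseteq\ZZ^d\setminus\{0\}$ be a finite set that spans $\RR^d$, satisfies $B=-B$, and is \emph{closed under division},
i.e., $b/n\in B$ whenever $b\in B$, $n\in\NN$ and $b/n\in\ZZ^d$.
The base of any spanning body is such a set.
The hyperplanes $\langle b,x\rangle=m$, where $b\in B$ and $m\in\ZZ$, cut $\RR^d$ into convex polytopes,
which we call the \emph{cells} of $B$.
Each facet $F$ of a cell $P$ is defined by a unique inequality $\langle b_F,x\rangle\le m_F$ that is valid on $P$ and
such that $(b_F,m_F)$ is a primitive integer vector; note that $b_F\in B$. We set
\[\delta_F(x)=m_F-\langle b_F,x\rangle\qquad\text{and}\qquad\nu(F)=\vol_{d-1}(F)/\|b_F\|.\]

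\begin{lemma}
\label{lm:identity}
Let $\mathcal P$ contain one cell of $B$ from each class modulo $\ZZ^d$.
For any points $x_P\in\RR^d$, $P\in\mathcal P$, and any function $f:B\to\RR$, it holds that
\[\sum_{P\in\mathcal P}\ \sum_{F\text{ facet of }P}\bigl(\delta_F(x_P)-f(b_F)\bigr)\nu(F)=d-\sum_{b\in B}\rho(b)f(b).\]
\end{lemma}

\begin{proof}
The signed distance of $x_P$ from the hyperplane of $F$ is $\delta_F(x_P)/\|b_F\|$.
Hence, $\sum_F\delta_F(x_P)\nu(F)=d\vol(P)$, and the volumes of the cells in $\mathcal P$ sum to one.

Fix $b\in B$ and let $n=\gcd(b)$.
The hyperplanes $\langle b,x\rangle=m$ with $m$ coprime to $n$ project to $\phi(n)$ parallel tori in $\TT^d$,
each with $(d-1)$-dimensional volume $\|b\|/n$.
These tori are tiled by the facets $F$ with $b_F=b$.
So, the sum of $\nu(F)$ over these facets is $\phi(n)/n=\rho(b)$.
\end{proof}

We say that a spanning body $K\subseteq\RR^{d+1}$ is \emph{tight} if $\Delta(K)\le1$ and $\mu(K)=d$.
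We can now prove the main lemma of the paper.

\begin{lemma}
\label{lm:volume}
Every spanning body $K\subseteq\RR^{d+1}$ satisfies $\mu(K)\le d\cdot\Delta(K)$.
Moreover, if $K$ is tight, then for every cell $P$ of $B(K)$, there is a point $x_P$ such that
$\delta_F(x_P)=T(b_F)$ for all facets $F$ of $P$.
\end{lemma}

\begin{proof}
By scaling the last coordinate, it is enough to show that $\Delta(K)\le1$ implies $\mu(K)\le d$.
Fix a cell $P$. We claim that some $x_P\in\RR^d$ satisfies $\delta_F(x_P)\ge T(b_F)$ for all facets $F$ of $P$.
If not, then Farkas' lemma gives non-negative $\lambda_F$ such that
\[\sum_F\lambda_Fb_F=0\qquad\text{and}\qquad\sum_F\lambda_Fm_F<\sum_F\lambda_FT(b_F).\]
We may choose $\lambda$ on an extreme ray of the cone of non-negative relations,
i.e., we may assume that the non-zero $\lambda_F$ are the coefficients of a positive circuit.
Then $\sum\lambda_FT(b_F)\le1$ by Proposition~\ref{prop:circuit}(b).
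On the other hand, $\sum\lambda_Fm_F$ is an integer, and
it is positive because it equals $\sum\lambda_F\delta_F(x)$ for any $x$ in the interior of $P$.
This contradiction proves the claim.

Apply Lemma~\ref{lm:identity} with these points and $f=T$.
All terms on the left are non-negative, and the right side is $d-\mu(K)$.
So, $\mu(K)\le d$, and all the terms vanish if $K$ is tight.
\end{proof}

\section{Bounding the base of a nice set}
\label{sec:base}

In this section, we show that a $k$-nice set with at least $(r-1)k$ elements lies on a bounded number of parallel lines.

\subsection{Slices of higher dimension}

Let $1\le j\le r$ and let $K\subseteq\RR^{r-j}\times\RR^j$ be a body.
For $b\in\ZZ^{r-j}$, let $K_b=\{y:(b,y)\in K\}$.
We call $K$ \emph{$j$-spanning} if the vectors $b\in\ZZ^{r-j}$ with $K_b\ne\emptyset$ span $\RR^{r-j}$. Set
\[\rho_j(b)=\prod_{p\,\mid\,b}\left(1-p^{-j}\right)\qquad\text{and}\qquad
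  \mu_j(K)=\frac12\sum_{b\in\ZZ^{r-j}}\rho_j(b)\vol_j(K_b),\]
where the product is over the primes that divide all coordinates of $b$.
In particular, $\rho_j(0)=1/\zeta(j)$, which is zero for $j=1$, and $\mu_1=\mu$.
Since $\frac12(K_b-K_b)\subseteq K_0$, the Brunn--Minkowski inequality gives $\vol_j(K_b)\le\vol_j(K_0)$.

\begin{lemma}
\label{lm:gain}
For every $j\in\{2,\ldots,r\}$, there is $\eta_j>0$ such that every $j$-spanning body $K\subseteq\RR^r$ satisfies
\[\mu_j(K)\le(r-1)\Delta(K)-\eta_j\vol_j(K_0).\]
\end{lemma}

\begin{proof}
We use induction on $j$, starting from Lemma~\ref{lm:volume}, which is the same inequality for $j=1$ with $\eta_1=0$.
We may assume that $\vol_j(K_0)>0$.
Let $X$ be obtained from $\bigcup_b\{b\}\times K_b$ by replacing each non-empty $K_b$
with the ball of the same volume centered at the origin (possibly a single point).

We first show that $\Delta(X)\le\Delta(K)$; the argument goes back to Macbeath~\cite{Mac}.
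Apply Steiner symmetrization to all slices in a common direction, which we take as the last coordinate.
Every new point has the form $(z,(t-t')/2)$, where $(z,t)$ and $(z,t')$ are old points.
As the determinant is linear in the last row, $\Delta$ does not increase.
After $j$ symmetrizations in orthogonal directions, each non-empty slice contains the origin.
Finitely many further symmetrizations make any given slice contain its ball shrunk by a factor of $1-\varepsilon$, and
later symmetrizations preserve this inclusion.
We treat the slices one by one and let $\varepsilon\to0$.

Let $R$ be the radius of the slice $X_0$.
Set $\theta=3/5$ if $j\le6$ and $\theta=1$ if $j\ge7$, and let $\tau=\theta R$.
For $\alpha\in[0,1]^{r-j}$, define
\[Y=\left\{(b,i,y)\in\ZZ^{r-j}\times\ZZ\times\RR^{j-1}:\bigl(b,\tau(i+\langle\alpha,b\rangle),y\bigr)\in X\right\}.\]
Note that $Y=-Y$, $\Delta(Y)\le\Delta(K)/\tau$, and the span of $Y$ contains $\{0\}\times\RR^j$.
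If $Y$ does not span $\RR^r$, we add to it a minimal set of points $(b,0,0)$ with $K_b\neq\emptyset$ that makes it span.
A non-zero determinant uses each added point exactly once, and
it does not change if $(b,0,0)$ is replaced with $(b,-\langle\alpha,b\rangle,0)$, which corresponds to the point $(b,0,0)\in X$.
So, the bound on $\Delta(Y)$ remains valid. The induction hypothesis for the body generated by $Y$ yields
\begin{equation}
\sum_b\ \tau\sum_{i\in\ZZ}\rho_{j-1}(b,i)\,f_b\bigl(\tau(i+\langle\alpha,b\rangle)\bigr)\le2(r-1)\Delta(K),
\label{eq:slices}
\end{equation}
where $f_b(t)=\vol_{j-1}\{y:(b,t,y)\in X\}$.

We now average \eqref{eq:slices} over $\alpha$.
If $b\ne0$ and $n=\gcd(b)$, then $\langle\alpha,b\rangle$ is uniformly distributed modulo $n$, and
$\rho_{j-1}(b,i)$ is an $n$-periodic function of $i$ with mean $\rho_j(b)$.
Hence, the term of $b$ has average $\rho_j(b)\vol_j(K_b)$.
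Let $\kappa_j$ be the volume of the unit ball in $\RR^j$.
The term of $b=0$ does not depend on $\alpha$, and it exceeds $\rho_j(0)\vol_j(K_0)$ by $\kappa_{j-1}R^j(U_j-V_j)$, where
\[U_j=\theta\left(\frac1{\zeta(j-1)}+2(1-\theta^2)^{(j-1)/2}\right)\qquad\text{and}\qquad
  V_j=\frac{\kappa_j}{\kappa_{j-1}\zeta(j)}.\]
It remains to check that $U_j>V_j$.
The ratio $\kappa_j/\kappa_{j-1}=\int_{-1}^1(1-x^2)^{(j-1)/2}\,\mathrm dx$ decreases with $j$.
So, $U_j\ge1/\zeta(6)>0.98$ and $V_j\le\kappa_7/\kappa_6=32/35$ for $j\ge7$.
The remaining values are in Table~\ref{tab:UV}.
\end{proof}

\begin{table}
\begin{center}
\begin{tabular}{|c|ccccc|}
\hline
$j$&2&3&4&5&6\\
\hline
$\kappa_j/\kappa_{j-1}$&$\pi/2$&$4/3$&$3\pi/8$&$16/15$&$5\pi/16$\\
$U_j$&0.960&1.133&1.114&1.046&0.972\\
$V_j$&0.955&1.109&1.088&1.029&0.965\\
\hline
\end{tabular}
\end{center}
\caption{The quantities from the proof of Lemma~\ref{lm:gain}, with $U_j$ and $V_j$ rounded to three decimal places.}
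\label{tab:UV}
\end{table}

The \emph{type} of a nice set $Q\subseteq\ZZ^{r-1}\times\ZZ$ is the set of non-zero $b$ such that $(b,t)\in Q\cup-Q$ for some $t$.

\begin{lemma}
\label{lm:finite}
For every $r\ge2$, there is $n\in\NN$ such that, if $k\ge n$, then
every $k$-nice set $Q\subseteq\ZZ^r$ with $|Q|\ge(r-1)k$ is equivalent to a set whose type is contained in $[-n,n]^{r-1}$.
\end{lemma}

\begin{proof}
Suppose that there is a counterexample $Q$ for every $n$.
Let $K$ be the body generated by $Q$, and let $\sigma_1\le\cdots\le\sigma_r\le1$ be its successive minima with respect to $\ZZ^r$.
All these objects depend on $n$.
Proposition~\ref{prop:pigeon} implies that $\sigma_1\to0$.
After passing to a subsequence, there are $j\ge1$ and $\delta>0$ such that $\sigma_j\to0$ and either $j=r$ or $\sigma_{j+1}\ge2\delta$.
We may assume that integer vectors attaining the first $j$ minima span $\{0\}\times\RR^j$.
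Set $\varepsilon=j\sigma_j$.
The parallelepiped spanned by these vectors lies in $\varepsilon K_0$, and so
$\varepsilon K_0$ contains a fundamental domain $\Pi$ of $\ZZ^j$.

Let $L$ be the projection of $K$ to $\RR^{r-j}$.
If a non-zero integer vector $b$ lies in $\gamma L$, then $(\gamma+\varepsilon)K$ contains an integer point above $b$, and
so $\gamma+\varepsilon\ge\sigma_{j+1}$.
Hence, the first minimum of $L$ is at least $\delta$ for large $n$.
By Proposition~\ref{prop:pigeon}, the number of integer points in $2L$ is at most some $M$ that is independent of $n$
(we take $M=1$ if $j=r$).

\begin{itemize}
\item {\bf Case $j=1$.}
Minkowski's theorem bounds the volume of $L$ by $(2/\delta)^{r-1}$.
So, the type $B$ of $Q$ satisfies $\Delta(B)\le D$ for some $D$ independent of $n$.
Choose $r-1$ vectors of $B$ with the largest determinant in absolute value, and
change the basis of $\ZZ^{r-1}$ so that they form a matrix in Hermite normal form.
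Their entries then lie in $[0,D]$, and every vector of $B$ is their combination with coefficients in $[-1,1]$.
It follows that $B\subseteq[-rD,rD]^{r-1}$, which is a contradiction for large $n$.

\item {\bf Case $j\ge2$.}
Fix $\xi\in(0,\eta_j/M)$ and a square-free $q\in\NN$ such that $\prod_{p\nmid q}(1-p^{-j})^{-1}\le1+\xi$.
Let $K'=(1+q\varepsilon)K$; note that $K'\subseteq2K$ for large $n$.
For each $b$, the vectors $y\in\ZZ^j$ with $(b,y)$ primitive lie in at most $(1+\xi)\rho_j(b)q^j$ classes modulo $q$.
For the points $y\in K_b$ from one class, the sets $y+q\Pi$ are disjoint subsets of $K'_b$ with volume $q^j$.
Counting the points of $Q\cup-Q$ in this way gives $|Q|\le(1+\xi)\mu_j(K')$.
Since $\mu_j(K')\le M\vol_j(K'_0)$, Lemma~\ref{lm:gain} yields that
\[|Q|\le\frac{1+\xi}{1+\eta_j/M}\,(1+q\varepsilon)^r(r-1)k.\]
This is less than $(r-1)k$ for large $n$, which is again a contradiction.\qedhere
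\end{itemize}
\end{proof}

\subsection{The linear program}

Let $d=r-1$ and let $B=-B$ be a finite subset of $\ZZ^d\setminus\{0\}$ that spans $\RR^d$.
The linear program (LP$_B$) has variables $T(b)$, $b\in B$, and reads as follows:
\begin{align*}
&\text{maximize}&&\textstyle\sum_{b\in B}\rho(b)T(b)\\
&\text{subject to}&&T(b)+T(-b)\ge0&&\text{for all }b\in B,\text{ and}\\
&&&\bigl|\det\bigl((b_0,T(b_0)),\ldots,(b_d,T(b_d))\bigr)\bigr|\le1&&\text{for all }b_0,\ldots,b_d\in B.
\end{align*}
Given a feasible solution, the points $(b,T(b))$ generate a spanning body $K$ with $\Delta(K)\le1$, and
the objective value is at most $\mu(K)$.
So, the optimum is at most $d$ by Lemma~\ref{lm:volume}.
We call $B$ \emph{optimal} if the optimum equals $d$.
In this case, the body $K$ obtained from an optimal solution is tight, $B\subseteq B(K)$, and $\ell$ vanishes on $B(K)\setminus B$.

If $Q$ is a $k$-nice set of type $B$, we set $T_Q(b)=\max\{t:(b,t)\in Q\cup-Q\}$ and $\mu_Q=\sum_{b\in B}\rho(b)T_Q(b)$.
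Since $T_Q/k$ is a feasible solution of (LP$_B$), it holds that $\mu_Q\le dk$.
Among any $\ell+1$ consecutive integers, at most $\phi(n)\ell/n+\phi(n)$ are coprime to $n$.
As $Q$ has at most one element above the origin, we obtain that
\begin{equation}
|Q|\le1+\mu_Q+\frac12\sum_{b\in B}\phi(\gcd(b)).
\label{eq:count}
\end{equation}

\begin{lemma}
\label{lm:optimal}
For every $r\ge2$, there is a finite family $\mathcal B$ of optimal sets such that, if $k$ is sufficiently large,
some $k$-nice set of maximum size has its type in $\mathcal B$.
\end{lemma}

\begin{proof}
By \eqref{eq:lower} and Lemma~\ref{lm:finite}, only finitely many types need to be considered.
If one of them is not optimal, then \eqref{eq:count} shows that
the $k$-nice sets of this type have fewer than $(r-1)k$ elements when $k$ is large.
\end{proof}

\section{Tight bodies}
\label{sec:tight}

In this section, we show that the determinants in the base of a tight body are bounded by an absolute constant.
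The first step is to show that tightness passes to quotients.

\begin{lemma}
\label{lm:contract}
Let $K\subseteq\RR^{d+1}$ be a tight body, where $d\ge2$, and let $a\in B(K)$ be primitive.
There is a tight body in $\RR^d$ whose base contains all non-zero images of the vectors of $B(K)$
in $\ZZ^d/\ZZ a\cong\ZZ^{d-1}$.
\end{lemma}

\begin{proof}
We may assume that $a=e_d$. After the shear $(b,t)\mapsto(b,t-T(a)b_d)$, which preserves tightness, we also have $T(a)=0$.
Let a bar denote the deletion of the $d$-th coordinate.
Since $(e_d,0)\in K$, the body $\bar K$ satisfies $\Delta(\bar K)\le1$. We show that $\mu(\bar K)\ge d-1$.

Let $B'\subseteq B(\bar K)$ consist of the non-zero integer vectors of the form $\bar b/n$ with $b\in B(K)$ and $n\in\NN$.
We identify $\RR^{d-1}$ with the hyperplane $x_d=0$.
Each cell $G$ of $B'$ is then a facet of a cell $P$ of $B(K)$ that lies on the side $x_d\le0$.
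The point $x_P$ from Lemma~\ref{lm:volume} satisfies $\delta_G(x_P)=T(e_d)=0$, and so it lies in $\RR^{d-1}$.

Every facet $E$ of $G$ is the intersection of $G$ with another facet $F$ of $P$.
Hence, $(\bar b_F,m_F)=n(b_E,m_E)$ for some $n\in\NN$, and
\[\bigl(b_E,\delta_E(x_P)\bigr)=\tfrac1n\bigl(\bar b_F,\delta_F(x_P)\bigr)=\tfrac1n\bigl(\bar b_F,T(b_F)\bigr)\in\bar K.\]
So, $\delta_E(x_P)\le\bar T(b_E)$, where $\bar T$ is the function $T$ of the body $\bar K$.
Lemma~\ref{lm:identity} applied to $B'$ now gives $\mu(\bar K)\ge\sum_{b\in B'}\rho(b)\bar T(b)\ge d-1$, and
equality holds by Lemma~\ref{lm:volume}.
\end{proof}

The case $d=1$ of the next lemma is the analysis of the linear program in~\cite{BFKKS}.
We include their exchange argument in our notation.

\begin{lemma}
\label{lm:normal}
Let $K\subseteq\RR^{d+1}$ be a tight body, and
let $z\in\ZZ^d$ be a primitive vector orthogonal to $d-1$ linearly independent vectors of $B(K)$.
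Then $|\langle z,b\rangle|\le3$ for every $b\in B(K)$.
\end{lemma}

\begin{proof}
Since a base is closed under division, $d-1$ applications of Lemma~\ref{lm:contract} reduce the statement to the case $d=1$.
Then $B(K)=\{\pm1,\ldots,\pm m\}$. Suppose that $m\ge4$, and set $u_i=T(i)/i$ and $v_i=T(-i)/i$.
The bound $\Delta(K)\le1$ gives $u_i+v_j\le1/(ij)$ for all $i,j\in\{1,\ldots,m\}$.
The intervals $[\frac1{i+1},\frac1i]$ with $i\in\{m-2,m-1\}$ are cells, and so
Lemma~\ref{lm:volume} gives $u_i+v_{i+1}=1/(i(i+1))$ for these two values of $i$. Hence,
\[\frac2{m(m-2)}=(u_{m-1}+v_{m-1})+(u_{m-2}+v_m)\le\frac1{(m-1)^2}+\frac1{m(m-2)},\]
which is false.
\end{proof}

\begin{lemma}
\label{lm:36}
Every tight body $K$ satisfies $\Delta(B(K))\le36$.
\end{lemma}

\begin{proof}
Let $K\subseteq\RR^{d+1}$, and consider $d$ vectors of $B(K)$ whose determinant has absolute value $D>0$.
If $d\ge2$ and one of them is primitive, we apply Lemma~\ref{lm:contract} to it;
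the images of the others again have determinant $\pm D$.
If $d=1$, then $D\le3$ by Lemma~\ref{lm:normal}.
So, we may assume that none of the $d$ vectors is primitive, and thus $D\ge2^d$.

Let $P$ be any cell. Since $P$ is bounded, it has facets $F_0,\ldots,F_m$, $m\le d$,
whose vectors $b_i=b_{F_i}$ form a positive circuit; let $\lambda_i$ be its coefficients.
For $i\ne j$, there is a hyperplane spanned by vectors of $B(K)$ that contains all vectors of the circuit except $b_i$ and $b_j$.
Its primitive normal $z$ satisfies $\lambda_i\langle z,b_i\rangle=-\lambda_j\langle z,b_j\rangle\neq0$.
By Lemma~\ref{lm:normal}, $\lambda_i$ divides $6\lambda_j$.
As this holds for every $j$, we get that $\lambda_i\le6$.

By Lemma~\ref{lm:volume}, it holds that $\sum\lambda_iT(b_i)=\sum\lambda_i\delta_{F_i}(x_P)=\sum\lambda_im_{F_i}\ge1$.
So, a convex combination of the points $(b_i,T(b_i))$ is a point $(0,t)\in K$ with $t\ge1/(6(d+1))$.
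Since $tD\le\Delta(K)\le1$, we conclude that $2^d\le D\le6(d+1)$. This forces $d\le5$ and $D\le36$.
\end{proof}

\section{Nice sets in dimension three}
\label{sec:three}

We start by listing the possible bases of tight bodies in $\RR^3$. Define
\begin{align*}
R_{m,n}&=\{\pm(i,0):1\le i\le m\}\cup\{\pm(i,1):0\le i<n\},\\
S&=\{b\in\ZZ^2:0<|b_1|+|b_2|\le2\},\text{ and}\\
G&=R_{1,4}\cup\{\pm(3,2)\}.
\end{align*}
The set $G$ is the root system $G_2$.
It consists of the \emph{short} vectors $\pm v_1,\pm v_2,\pm v_3$, where $v_1=(1,0)$, $v_2=(1,1)$ and $v_3=(-2,-1)$,
and the \emph{long} vectors $v_i-v_j$, $i\neq j$.

\begin{lemma}
\label{lm:list}
Let $B\subseteq\ZZ^2$ be an optimal set. Then $\gcd(b)\le2$ for all $b\in B$, and
either $|B|\le8$ or $B$ is equivalent to one of $R_{2,3}$, $R_{2,4}$, $S$ and $G$.
\end{lemma}

\begin{proof}
Let $K$ be the tight body obtained from an optimal solution of (LP$_B$), and let $\widehat B=B(K)$.
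Note that $\widehat B$ contains all non-zero integer points of its convex hull.
By Lemma~\ref{lm:normal}, $|\det(a,b)|\le3$ whenever $a,b\in\widehat B$ and $a$ is primitive.
Choose primitive $a,a'\in\widehat B$ that maximize $D=|\det(a,a')|$. We work up to equivalence.
\begin{itemize}
\item {\bf Case $D=3$.}
One of $a\pm a'$ is divisible by three, and so we may assume that $a=(3,1)$ and $a'=(0,1)$.
Then $R_{1,4}\subseteq\widehat B$, and every $(x,y)\in\widehat B$ satisfies $|x|\le3$ and $|x-3y|\le3$.
As $(3,2)$ and $(2,0)$ cannot both be present, $\widehat B$ is $G$ or $R_{m,4}$.
\item {\bf Case $D=2$.}
We may assume that $a=(1,1)$ and $a'=(-1,1)$.
The primitive vectors of $\widehat B$ are $\pm a$, $\pm a'$, $\pm(1,0)$ and $\pm(0,1)$, and $2a,2a'\notin\widehat B$.
Let $(m,0)$ and $(0,m')$ be the outermost points of $\widehat B$ on the axes, where $m'\le m\le3$.
Since $(2,1)\notin\widehat B$, it holds that $m'\le2$.
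So, $\widehat B$ is equivalent to $R_{m,3}$, $S$ or $R'=R_{3,3}\cup\{\pm(2,2)\}$.
\item {\bf Case $D=1$.}
If $2b$ and $2b'$ were in $\widehat B$ for independent primitive $b$ and $b'$,
then $b+b'$ and $b-b'$ would be primitive vectors of $\widehat B$ with determinant $\pm2$.
Hence, $\widehat B$ is $R_{m,1}$ or $R_{m,2}$.
\end{itemize}
In all cases, $m\le3$.
We next exclude $R_{1,4}$, $R'$ and $R_{3,n}$.
Write $u_i=w(i,0)$ and $w_i=w(i,1)$.
Tightness means that the sum $\Sigma$ of $\rho(b)w(b)$ over the pairs $\pm b\in\widehat B$ equals one.
All linear constraints that follow are consequences of Proposition~\ref{prop:circuit}(a).

For $R_{1,4}$, each of
\[3u_1+w_0+w_3,\qquad2w_0+3w_1+w_3,\qquad w_0+3w_2+2w_3,\qquad4w_1,\qquad4w_2\]
is at most one. The multipliers $\frac13,\frac29,\frac29,\frac1{12},\frac1{12}$ give $\Sigma\le17/18$.

Suppose that $(3,0)\in\widehat B$. Then $u_1\le1/3$, $u_2\le1/4$, $u_3\le1/6$ and $w_i\le1/6$.
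This gives $\Sigma\le65/72$ for $R_{3,1}$ and $R_{3,2}$.
For $R_{3,3}$, we also use $2u_3+3w_0+3w_2\le1$ to get $\Sigma\le\frac13+\frac18+\frac13+\frac16<1$.
For $R'$, the additional term $w(2,2)/2$ is at most $1/24$, while $u_1\le1/6$; so again $\Sigma<1$.
For $R_{3,4}$, we take
\[3u_1+w_0+w_3\le1,\quad2u_2+2w_i+2w_{i+2}\le1,\quad2u_3+3w_i+3w_{i+2}\le1,\quad6w_{i+1}\le1,\]
where $i\in\{0,1\}$, with the multipliers $\frac13,\frac18,\frac16,\frac1{24}$, respectively.
The result is $\Sigma+(w_0+w_3)/12\le1$.
So, $\Sigma=1$ forces $w_0=w_3=0$ and equality in all seven constraints.
But then $u_2=1/3$, which is impossible.

We have shown that $\gcd(b)\le2$ on $\widehat B$, and that either $|\widehat B|\le8$ or $\widehat B$ is one of the four listed sets.
It remains to exclude that $|B|=10$ and $|\widehat B|=12$.
In this case, some $b\in\widehat B$ that is not a vertex of the convex hull of $\widehat B$ satisfies $\ell(b)=0$.
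The length of a slice of $K$ is a non-negative concave function on this hull.
So, it vanishes identically if $b$ is an interior point, which is impossible; this settles $G$.
Otherwise, it vanishes on the edge that contains $b$.
For $R_{2,4}$, this gives $\Sigma=u_1+u_2/2\le5/8$.
For $S$, only three pairs remain, each with $w\le1/4$, and so $\Sigma\le3/4$.
\end{proof}

Let $n_k$ denote the value claimed for $N(\TT^3,k)$ in Theorem~\ref{thm:three}.

\begin{lemma}
\label{lm:upper3}
If the type $B$ of a $k$-nice set $Q\subseteq\ZZ^3$ is optimal, then $|Q|\le n_k$.
\end{lemma}

\begin{proof}
Lemma~\ref{lm:list} and \eqref{eq:count} give $|Q|\le1+\mu_Q+|B|/2$.
This is at most $2k+5$ if $|B|\le8$, and so we only need to consider the four listed types.
Write $T=T_Q$, and note that $T(b)$ is an integer, which is odd if $\gcd(b)=2$.
Each expression $F$, $F_i$ or $E_i$ below is, up to sign, the determinant of three vectors of $Q\cup-Q$, and so it is at most $k$.
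For the types $R_{2,n}$, we write $x=T(1,0)$, $y=T(2,0)$, $p_i=T(i,1)$ and $q_i=T(-i,-1)$, and
a prime denotes the expression obtained by replacing each $T(b)$ with $T(-b)$.
\begin{itemize}
\item {\bf Type $R_{2,3}$.}
Let $F_1=y+2p_0+2q_1$, $F_2=y+2p_1+2q_2$ and $F_3=2x+p_0+q_2$.
Then $\mu_Q=Z+Z'$, where $4Z=F_1+F_2+2F_3$.
We have $|Q|\le\mu_Q+6\le2k+6$.
If $k$ is even, then $F_1<k$ because $F_1$ is odd, and so $|Q|\le2k+5$.

\item {\bf Type $R_{2,4}$.} Let
\begin{gather*}
F_1=y+2p_1+2q_2,\qquad F_2=3x+p_0+q_3,\qquad F_3=3y+2p_0+2q_3,\\
F_4=2p_0+3q_1+p_3\qquad\text{and}\qquad F_5=p_0+3q_2+2p_3.
\end{gather*}
Then $\mu_Q=Z+Z'$, where $12Z=3F_1+4F_2+F_3+2F_4+2F_5$, and $|Q|\le\mu_Q+7\le2k+7$.
Note that $F_1$ is odd, and that $F_2+F_3$ and $F_4+F_5$ are divisible by three.
If $3\nmid k$, then $Z<k$ and so $|Q|\le2k+6$.
If $k\bmod6=4$, then $12Z\le3(k-1)+3k+(2k-2)+2(2k-2)=12k-9$.
The same holds for $Z'$, and so $|Q|\le2k+5$.

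\item {\bf Type $S$.}
For each of the eight ordered pairs $(a,a')$ of orthogonal unit vectors in $S$, let
\begin{gather*}
F=2T(a)+2T(a'-a)+T(-2a'),\\
E_1=4T(a)+2T(-2a)\quad\text{and}\quad E_2=4T(a'-a)+2T(-2a')+2T(2a).
\end{gather*}
Since $2F\le E_1+E_2$ and both $E_1$ and $E_2$ are even, $F\le2\lfloor k/2\rfloor$.
As $F$ is odd, $F\le k-1$.
The eight values of $F$ sum to $4\mu_Q$, and so $|Q|\le\mu_Q+7\le2k+5$.

\item {\bf Type $G$.}
The long vectors form two triples, $\{v_1-v_2,v_2-v_3,v_3-v_1\}$ and its negative.
If $\beta$ and $\gamma$ are distinct vectors of the same triple, then $\alpha=-(2\beta+\gamma)/3$ is short, and
we set $F(\beta,\gamma)=3T(\alpha)+2T(\beta)+T(\gamma)$.
Each short vector arises once from each triple, and so the twelve values of $F$ sum to $6\mu_Q$.
Since $F(\beta,\gamma)+F(\gamma,\beta)$ is divisible by three, $\mu_Q\le3\lfloor2k/3\rfloor$.
Hence, $|Q|\le3\lfloor2k/3\rfloor+7\le n_k$.\qedhere
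\end{itemize}
\end{proof}

\begin{lemma}
\label{lm:lower3}
For every sufficiently large $k$, there is a $k$-nice set in $\ZZ^3$ with $n_k$ elements.
\end{lemma}

\begin{proof}
Each of our sets consists of $(0,0,1)$ and of the primitive vectors $(b,t)$ with $|t-c(b)|\le w(b)$,
where $b$ ranges over one vector from each opposite pair in $G$ or $R_{2,4}$, and $c$ is a linear function.
The determinants that involve $(0,0,1)$ are at most three.
Since $c$ is linear, any other determinant is at most the sum $\sum\lambda_iw(b_i)$ from Proposition~\ref{prop:circuit}(a).
So, it is enough to check that these sums are at most $k$.

Suppose that $k\bmod3\in\{0,2\}$. We use $G$, with $w=W=\lfloor k/9\rfloor$ on the long vectors and $w=V=k/3-W$ on the short ones.
Two non-parallel short vectors have determinant $\pm1$, and two non-parallel long vectors have determinant $\pm3$.
The determinants of a short vector with the three pairs of long vectors have absolute values $1,1,2$, and vice versa.
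Hence, every sum is at most $\max\{3V+3W,4V,9W\}$, which equals $k$ for $k\ge36$.
If $3\mid k$, we take $c=0$ and obtain $1+3(2W+1)+3(2V+1)=2k+7$ vectors.
If $k\bmod3=2$, we take $c(v_1)=c(v_2)=1/3$.
Then $c$ is integral on the long vectors, and $c(v_i)+V$ is an integer for $i=1,2,3$.
So, there are $2V+2/3$ vectors above each $v_i$, and $2k+6$ vectors in total.

If $k\bmod6=4$, then the set constructed for $k-1$ has $2k+5$ elements.

Finally, let $k=6n+1$ and $l=\lfloor(3n-1)/2\rfloor$. We use $R_{2,4}$ with the following intervals for $t$.
\begin{center}
\small
\begin{tabular}{|cccccc|}
\hline
$(1,0)$&$(2,0)$&$(0,1)$&$(1,1)$&$(2,1)$&$(3,1)$\\
\hline
$[-n,2n+1]$&$[1,2n+1]$&$[0,l]$&$[0,l+n+1]$&$[l-n+1,3n+1]$&$[l+2,3n+1]$\\
\hline
\end{tabular}
\end{center}
Their centers are given by $c(x,y)=((n+1)x+ly)/2$, and the set has $12n+8=2k+6$ elements.
In the notation of the proof of Lemma~\ref{lm:list},
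$u_1=(3n+1)/2$, $u_2=n$, $w_0+w_3=(3n-1)/2$, $|w_0-w_3|\le1/2$, and $w_1-w_0=w_2-w_3=(n+1)/2$. Therefore,
\begin{gather*}
3u_1+w_0+w_3=u_2+2w_1+2w_2=6n+1,\qquad3u_2+2w_0+2w_3=6n-1,\\
2u_2+2w_0+2w_2=2u_2+2w_1+2w_3=6n,\\
2w_0+3w_1+w_3=6n+2(w_0-w_3),\qquad w_0+3w_2+2w_3=6n-2(w_0-w_3),
\end{gather*}
and these seven sums are at most $k$.
Up to bounded errors, $(u_1,u_2,w_0,w_1,w_2,w_3)$ equals $\frac n4(6,4,3,5,5,3)$.
Substituting these values shows that the sum for every other triple is at most $5n+O(1)$.
\end{proof}

\section{Main results}
\label{sec:main}

Theorem~\ref{thm:three} follows from Lemmas~\ref{lm:optimal}, \ref{lm:upper3} and~\ref{lm:lower3}.
We now prove the other three theorems.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set $c(k)=N(\TT^r,k)-(r-1)k$. By \eqref{eq:lower}, $c(k)\ge\binom r2+1$.
Let $k$ be large, and let $Q$ be a $k$-nice set of maximum size whose type $B$ lies in the family $\mathcal B$ from Lemma~\ref{lm:optimal}.

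The set $B$ is contained in the base of a tight body.
So, $\Delta(B)\le36$ by Lemma~\ref{lm:36}, and $\gcd(b)\le3$ for all $b\in B$ by Lemma~\ref{lm:normal}.
The primitive vectors of $B$ form at most $s(36,r-1)$ opposite pairs, which is at most $\binom r2+O(r)$ by \eqref{eq:PSWX}.
Any $m$ independent non-primitive vectors of $B$ give $\Delta(B)\ge2^m$.
So, the non-primitive vectors span a subspace of dimension at most five, and their number is at most $h(36,5)$.
Now \eqref{eq:count} gives $c(k)\le\binom r2+Cr$ for an absolute constant $C$.

For each $B\in\mathcal B$, fix a rational optimal solution $T_B$ of (LP$_B$).
Choose $q\in\NN$ such that $qT_B(b)$ is an integer multiple of $\gcd(b)$ for all $B\in\mathcal B$ and $b\in B$.
For the set $Q$ above, let $T'=T_Q+qT_B$.
Let $Q'$ consist of $e_r$ and one vector from each opposite pair of primitive vectors $(b,t)$ with $b\in B$ and $-T'(-b)\le t\le T'(b)$.
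The function $T'/(k+q)$ is a convex combination of two feasible solutions of (LP$_B$), and $\Delta(B)\le k$.
Hence, $Q'$ is $(k+q)$-nice.
The ends of the interval above $b$ have moved by multiples of $\gcd(b)$, and so
\[|Q'|\ge|Q|+q\sum_{b\in B}\rho(b)T_B(b)=|Q|+(r-1)q.\]
Thus $c(k+q)\ge c(k)$ for all large $k$.
As $c$ is bounded and integer-valued, it is eventually periodic with period $q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:h}]
Clearly $h(k,1)=2k+1$. Let $r=d+1\ge2$, and let $A\subseteq\ZZ^r$ be a spanning set with $\Delta(A)\le k$.
Let $K$ be the body generated by $A$, and
let $\omega\ge1$ be the largest real such that $\omega v\in K$ for some non-zero $v\in\ZZ^r$.
This vector $v$ is primitive, and so we may assume that $v=e_r$.
Set $B=B(K)$ and $D=\Delta(B)$, and note that $\omega D\le k$.
Counting the integer points in each slice gives
\[|A|\le2\omega+\sum_{b\in B}\ell(b)+|B|+1.\]
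The identity $\sum_{j\mid n}\phi(n/j)=n$ implies that
\[\sum_{b\in B}\ell(b)=\sum_{b\in B}\ \sum_{j\mid\gcd(b)}\rho(b/j)\,\frac{\ell(b)}j=2\sum_{j=1}^D\mu(K/j).\]
By Lemma~\ref{lm:volume}, $\mu(K)\le dk$.
For $j\ge2$, let $V$ be the span of $B(K/j)$ and let $m=\dim V$; we may assume that $m\ge1$.
In the coordinates given by a basis of $V\cap\ZZ^d$, the body $K\cap(V\times\RR)$ has all determinants at most $k$.
Indeed, appending $d-m$ points of $K$ that lie above suitable vectors of $B$ multiplies such a determinant by a non-zero integer.
So, Lemma~\ref{lm:volume} gives $\mu(K/j)\le mk/j^{m+1}\le k/j^2$. Since $|B|+1\le h(D,d)$, we obtain that
\begin{equation}
|A|\le2dk+2k\Biggl(\frac1D+\sum_{j=2}^D\frac1{j^2}\Biggr)+h(D,d).
\label{eq:h}
\end{equation}
The expression in parentheses decreases with $D$; it equals $1$ for $D=1$ and $3/4$ for $D=2$.
In particular, $h(k,r)\le2rk+h(k,r-1)$, and the bound $h(k,r)\le r(r+1)k+1$ follows by induction.

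Now let $k\ge(2r)^{2r}$. If $D=1$, then \eqref{eq:h} gives $|A|\le2rk+r(r-1)+1$.
Suppose that $D\ge2$. We may assume that $|A|>k$, and so Proposition~\ref{prop:pigeon} with $q=4r^2$ gives $\omega\ge2r^2$.
Hence, $h(D,d)\le r^2D+1\le k/2+1$, and \eqref{eq:h} gives $|A|\le2rk+1$.
The matching lower bound is in \eqref{eq:lower}.
\end{proof}

The last proof is independent of the rest of the paper.
It is a pigeonhole argument in the spirit of Siegel's lemma and
of the work of B\'ar\'any, Harcos, Pach and Tardos~\cite{BHPT} on covering lattice points by subspaces,
where the same exponent appears.

\begin{proof}[Proof of Theorem~\ref{thm:g}]
Let $A$ be the set of columns of a generic $k$-modular matrix, and
choose $a_1,\ldots,a_r\in A$ with the largest determinant in absolute value.
Every $a\in A$ is a combination of $a_1,\ldots,a_r$ with coefficients in $[-1,1]$.
The map $v\mapsto(\langle v,a_i\rangle)_{i=1}^r$ sends $\ZZ^r$ onto a sublattice of index at most $k$.
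Let $m=\lceil(2rk)^{1/(r-1)}\rceil\le5k^{1/(r-1)}$.
Some coset of the sublattice has at least $m^r/k\ge2rm$ points in $\{1,\ldots,m\}^r$.
So, there is a set $V\subseteq\ZZ^r$ of size $2rm$ such that $|\langle v-v',a_i\rangle|\le m-1$ for all $v,v'\in V$ and all $i$.

For each $a\in A$, the function $\langle\cdot,a\rangle$ takes at most $r(m-1)+1\le rm$ values on $V$.
Hence, at least $rm$ pairs $\{v,v'\}\subseteq V$ satisfy $\langle v-v',a\rangle=0$.
By genericity, each pair does so for at most $r-1$ vectors $a$.
It follows that $|A|\cdot rm\le(r-1)\binom{2rm}2$, and so $|A|\le2r^2m\le10r^2k^{1/(r-1)}$.
\end{proof}

\section{Conclusion}
\label{sec:concl}

Unlike the planar theorem of~\cite{BFKKS}, Theorems~\ref{thm:main} and~\ref{thm:three} do not cover small $k$, and
we have not made their thresholds explicit.
We also have no closed formula for $c_r$ when $r\ge4$,
although Lemma~\ref{lm:36} reduces its computation for each $r$ to an explicit finite list of types.

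The main problem that we leave open is the conjecture, stated in~\cite{PGTM} and attributed there to~\cite{AS,LPSX}, that
$h(k,r)=\Theta(r^2+rk)$.
Theorem~\ref{thm:h} confirms it with the exact value when $k\ge(2r)^{2r}$, but
a bound of this order that is uniform in both parameters remains to be proved.

\begin{thebibliography}{99}
\bibitem{Agol} I.~Agol: Bounds on exceptional Dehn filling, Geom. Topol. 4 (2000), 431--449.
\bibitem{AG} T.~Aougab and J.~Gaster: Curves on the torus intersecting at most $k$ times, Math. Proc. Cambridge Philos. Soc. 174 (2023), 569--584.
\bibitem{AS} G.~Averkov and M.~Schymura: On the maximal number of columns of a $\Delta$-modular integer matrix: bounds and computations, Math. Program. 206 (2024), 61--89.
\bibitem{BFKKS} I.~Balla, M.~Filakovsk\'y, B.~Kielak, D.~Kr\'al' and N.~Schlomberg: Curves on the torus with few intersections, arXiv:2412.18002.
\bibitem{BHPT} I.~B\'ar\'any, G.~Harcos, J.~Pach and G.~Tardos: Covering lattice points by subspaces, Period. Math. Hungar. 43 (2001), 93--103.
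\bibitem{BF} J.~A.~Bondy and G.~Fan: Cycles in weighted graphs, Combinatorica 11 (1991), 191--205.
\bibitem{Gruber} P.~M.~Gruber: Convex and Discrete Geometry, Springer, 2007.
\bibitem{Heller} I.~Heller: On linear systems with integral valued solutions, Pacific J. Math. 7 (1957), 1351--1364.
\bibitem{JMM} M.~Juvan, A.~Malni\v c and B.~Mohar: Systems of curves on surfaces, J. Combin. Theory Ser. B 68 (1996), 7--22.
\bibitem{KKS} B.~Kriepke, G.~M.~Kyureghyan and M.~Schymura: On the size of integer programs with bounded non-vanishing subdeterminants, J. Combin. Theory Ser. A 212 (2025), 106003.
\bibitem{KS} B.~Kriepke and M.~Schymura: On generic $\Delta$-modular integer matrices with two rows, arXiv:2502.15394.
\bibitem{KL} M.~E.~Kroeker and B.~Lund: Ordinary lines, point degrees, and matroid density, arXiv:2610.21415.
\bibitem{LPSX} J.~Lee, J.~Paat, I.~Stallknecht and L.~Xu: Polynomial upper bounds on the number of differing columns of $\Delta$-modular integer programs, Math. Oper. Res. 48 (2023), 2267--2286.
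\bibitem{Mac} A.~M.~Macbeath: An extremal property of the hypersphere, Proc. Cambridge Philos. Soc. 47 (1951), 245--247.
\bibitem{OW} J.~Oxley and Z.~Walsh: 2-modular matrices, SIAM J. Discrete Math. 36 (2022), 1231--1248.
\bibitem{PSWX} J.~Paat, I.~Stallknecht, Z.~Walsh and L.~Xu: On the column number and forbidden submatrices for $\Delta$-modular matrices, SIAM J. Discrete Math. 38 (2024), 1--18.
\bibitem{PWX} J.~Paat, Z.~Walsh and L.~Xu: The column number for 3-modular matrices, arXiv:2509.13463.
\bibitem{PGTM} E.~Pribytkova, D.~Gribanov, D.~Taletskii and S.~Moiseev: On the column number of Delta-modular matrices: an $O(m^2\Delta)$ bound via the shifted Heller constant, arXiv:2608.06215.
\end{thebibliography}

\end{document}
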